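\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Ruelle's property without Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huo and Zinsmeister that finitely generated Fuchsian groups have Ruelle's property. A partition of unity on the limit set takes the place of symbolic coding and of the thermodynamic formalism. One argument covers groups of the first and of the second kind, with or without parabolic elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Fuchsian group on the unit disk $\Delta$, with limit set $\Lambda(G)\subset\partial\Delta$. A function $\mu\in L^\infty(\Delta)$ with $\|\mu\|_\infty<1$ is a $G$-compatible Beltrami coefficient if
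$$\mu=(\mu\circ g)\,\overline{g'}/g',\qquad g\in G.$$
Extend $\mu$ by zero, and let $f_\mu$ be the quasiconformal map of the sphere which has dilatation $\mu$ and fixes $0$, $1$ and $\infty$. Then $G_\mu=f_\mu Gf_\mu^{-1}$ is a Kleinian group with limit set $f_\mu(\Lambda(G))$. Writing $HD$ for Hausdorff dimension, one says that $G$ has \emph{Ruelle's property} if $HD(\Lambda(G_{\mu_t}))$ is a real-analytic function of $t$ whenever $(\mu_t)_{t\in\Delta}$ is an analytic family of such coefficients.

The property was established for cocompact groups by Ruelle \cite{Ru1} in 1982, and for finitely generated groups without parabolics by Anderson and Rocha \cite{AR} in 1997. Astala and Zinsmeister \cite{AZ} and Bishop \cite{Bi} found infinitely generated groups for which it fails. In 2019, Huo and Zinsmeister \cite[Theorem 1.1]{HZ} obtained the following result, which is the subject of this note.

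\begin{theorem}\label{main}
If a Fuchsian group is finitely generated, then it has Ruelle's property.
\end{theorem}

Their proof turns a first return map of the Bowen--Series map \cite{BS} into an infinite iterated function system and applies the theory of Mauldin and Urba\'nski \cite{MU}. In 2020, Bray, Canary and Kao \cite{BCK} treated cofinite groups with cusps by means of the Stadlbauer--Ledrappier--Sarig coding and the thermodynamic formalism of countable shifts. In 2026, Huo and Shao \cite{HS} carried the first return method over to geometrically finite Kleinian groups with an even-cornered fundamental polyhedron. All these proofs rest on a Markov coding. Without a coding, Schapira and Tapie \cite{ST} obtained $C^1$ dependence in a much more general setting.

We use no coding and no pressure function. The point is that a transfer operator preserves conformal measures as soon as its weights come from a partition of unity, whether or not its branches are Markov. We are therefore free to use \emph{every} element of the group as a branch, wherever it contracts. The resulting operator is so positive that its spectral gap follows from the Arzel\`a--Ascoli theorem and the triangle inequality. Apart from basic facts on quasiconformal maps and limit sets, we quote only Sullivan's theorem on the conformal measure of a single group, from the paper \cite{Su1} on which \cite{BCK} also relies.

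Several ingredients are borrowed. The final appeal to the implicit function theorem follows \cite{Ru1}, and weighted sums of contractions acting on H\"older functions are studied in \cite{Ru2}. Covering a limit set by regions of expansion goes back to Sullivan \cite{Su2}. Taking a high power of a parabolic element as one step is the idea behind the first return maps of \cite{BS,HZ}. Inequality \eqref{LY} is of the classical Doeblin--Fortet type, see \cite{IM}.

\medskip
\noindent{\bf Remark:} We prove the theorem for holomorphic families with $t$ in an open subset of $\mathbb C^d$. By complexifying the parameter, this also covers families $(\mu_t)$ which are only real-analytic in $L^\infty$.

\section{Proof of Theorem \ref{main}}

We start with notation and the classical facts that we need. We may assume that $G$ is non-elementary, since otherwise the dimension is always zero. By Selberg's lemma we may also assume it torsion free, since a subgroup of finite index has the same limit set. It suffices to work near one parameter, say $t=0$. Put
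$$\Gamma=G_{\mu_0},\quad \Lambda=\Lambda(\Gamma),\quad \phi_t=f_{\mu_t}\circ f_{\mu_0}^{-1},\quad \delta(t)=HD(\phi_t(\Lambda)),\quad\delta=\delta(0),$$
and $g_t=\phi_tg\phi_t^{-1}$ for $g\in\Gamma$. The set $\Lambda$ is compact in $\mathbb C$, so it contains no pole of an element of $\Gamma$. Let $B=C^{1/2}(\Lambda)$ be the Banach algebra of complex H\"older functions, with norm
$$\|F\|=\|F\|_\infty+\|DF\|_\infty,\qquad DF(x)=\sup_{y\in\Lambda\setminus\{x\}}\frac{|F(x)-F(y)|}{|x-y|^{1/2}}.$$

\smallskip
(A) \emph{Quasiconformal maps} \cite{AB,AIM}. The point $\phi_t(z)$ depends holomorphically on $t$, and $\phi_t$ is $K_t$-quasiconformal with $K_t\to1$ as $t\to0$. Normalized $K$-quasiconformal maps and their inverses are uniformly $1/K$-H\"older on compact sets. Hence $\delta(t)\to\delta$ as $t\to0$, and by Cauchy's formula $t\mapsto\phi_t|_\Lambda\in B$ is holomorphic near the closure of a small ball $U$ centered at $0$. A M\"obius map is determined by three points, so for every $g\in\Gamma$ the zero-free function $g_t'\circ\phi_t\in B$ is holomorphic in $t$ there too.

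\smallskip
(B) \emph{Limit points} \cite{BM,Bow}. A Kleinian group is geometrically finite if and only if all its limit points are conical or bounded parabolic. This condition is topological and holds for $G$, so it holds for each $G_{\mu_t}$. In particular, every $p\in\Lambda$ either satisfies $\sup_{g\in\Gamma}|g'(p)|=\infty$, or is fixed by a parabolic $\gamma\in\Gamma$ with $(\Lambda\setminus\{p\})/\langle\gamma\rangle$ compact. Also, as in any non-elementary group, the pairs of fixed points of loxodromic elements are dense in $\Lambda\times\Lambda$.

\smallskip
(C) \emph{Sullivan's theorem} (\cite{Su1}, see also \cite[\S3]{Mc}). Let a non-elementary geometrically finite Kleinian group have limit set $X\subset\mathbb C$. Then there is a probability measure $\nu$ without atoms and with support $X$ such that $d\nu\circ g=|g'|^{HD(X)}d\nu$ for all $g$ in the group. (To pass from spherical to Euclidean derivatives, multiply the usual measure by $(1+|z|^2)^{HD(X)}$ and normalize.) Pulling back by $\phi_t$, we get non-atomic probability measures $m_t$ with support $\Lambda$ such that
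\begin{equation}\label{conf}
\int|g_t'\circ\phi_t|^{\delta(t)}\,F\circ g\,dm_t=\int F\,dm_t,\qquad g\in\Gamma,\ F\in B.
\end{equation}
We write $m=m_0$. Nothing is assumed about how $m_t$ depends on $t$.

\smallskip
We will also use two elementary observations. First, let $a,F\in B$ and $g\in\Gamma$, and suppose that $|g'|\le\frac14$ wherever $a\neq0$. Then
\begin{equation}\label{contr}
D(a\cdot F\circ g)\le\tfrac12|a|\,(DF)\circ g+\|Da\|_\infty\|F\|_\infty,
\quad\text{so}\quad\|a\cdot F\circ g\|\le\|a\|\,\|F\|.
\end{equation}
Indeed, if $a(x)a(y)\ne0$, then $|gx-gy|=|g'(x)g'(y)|^{1/2}|x-y|\le\frac14|x-y|$, and we write
$$a(x)F(gx)-a(y)F(gy)=a(x)\big(F(gx)-F(gy)\big)+\big(a(x)-a(y)\big)F(gy).$$
If $a(x)a(y)=0$, the left side has modulus at most $|a(x)-a(y)|\,\|F\|_\infty$.

Second, let $E\subset\Lambda$ be compact, and let $b_t\in C^{1/2}(E)$ be zero-free and holomorphic in $t\in U$. With $\ell_t=\int_0^t db/b$ we have
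\begin{equation}\label{ext}
|b_t|^s=|b_0|^s\exp\big(\tfrac s2(\ell_t+\overline{\ell_t})\big),\qquad s\in\mathbb R.
\end{equation}
Treating $t$ and $\bar t$ as independent variables extends this to a holomorphic map from $U\times U\times\mathbb C$ to $C^{1/2}(E)$. On each compact set, the extension is bounded in terms of $\sup_U\|b_t\|$ and $\sup_U\|1/b_t\|$ alone.

The following lemma is our substitute for a Markov partition.

\begin{lemma}\label{partition}
There are countably many pairs $(g_i,v_i)$, with $g_i\in\Gamma$ and $0\le v_i\in B$, such that:
\begin{enumerate}[\rm(i)]
\item $|g_i'|\le\frac14$ wherever $v_i>0$;
\item $\sum_i v_i\circ g_i^{-1}=1$ outside a finite subset of $\Lambda$;
\item for each $x\in\Lambda$, the set $\{g_ix:v_i(x)>0\}$ is dense in $\Lambda$;
\item the $B$-valued maps $a_i(t,s)=v_i\,|(g_i)_t'\circ\phi_t|^s$ extend holomorphically in $(t,\bar t,s)$ to a common neighborhood $V$ of $(0,0,\delta)$, and $\sum_i\sup_V\|a_i\|<\infty$.
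\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Weights near a parabolic point.} Let $p$ and $\gamma$ be as in (B). The map $\gamma_t$ is parabolic, so it acts on $1/(z-\phi_t(p))$ as translation by some $c_t\ne0$, which is holomorphic in $t$. Therefore
$$(\gamma_t^n)'\circ\phi_t=(1+nq_t)^{-2},\qquad\text{where } q_t=c_t(\phi_t-\phi_t(p)).$$
The function $\zeta=1/q_0$ satisfies $\zeta\circ\gamma=\zeta+1$, so by (B) its imaginary part is bounded on $\Lambda\setminus\{p\}$. Thus $|\operatorname{Re}\zeta|\to\infty$ at $p$. It follows that
$$\chi_p=\max(0,1-|\operatorname{Re}\zeta|)$$
is a Lipschitz function on $\Lambda$ whose support $E$ avoids $p$, and that $\sum_{n\in\mathbb Z}\chi_p\circ\gamma^{-n}=1$ on $\Lambda\setminus\{p\}$. Integrating this identity and using \eqref{conf} gives
$$\sum_{n\in\mathbb Z}\int\chi_p\,|1+nq_0|^{-2\delta}\,dm=1.$$
Hence $\int\chi_p\,dm>0$ and $\sum_{n\ge1}n^{-2\delta}<\infty$. This is Beardon's inequality $\delta>\frac12$.

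Choose $N$ so that $|q_t|\ge3/N$ on $E$ for all $t\in U$. For $|n|\ge N$ we then have $|(\gamma^n)'|\le\frac14$ and $|q_t+1/n|\ge2/N$ on $E$. So by \eqref{ext}, the holomorphic extension of
\begin{equation}\label{cusp}
\chi_p\,|(\gamma_t^n)'\circ\phi_t|^s=|n|^{-2s}\,\chi_p\,|q_t+1/n|^{-2s}
\end{equation}
has norm $O(|n|^{-2\operatorname{Re}s})$ in $B$, uniformly on compact subsets of $U\times U\times\mathbb C$. The sum
$$u_p=\sum_{|n|\ge N}\chi_p\circ\gamma^{-n}$$
is locally finite away from $p$ and equals $1$ in a punctured neighborhood of $p$. Setting $u_p(p)=1$ makes it a Lipschitz function on $\Lambda$.

\emph{The other weights.} For $g\in\Gamma$ put $\psi_g=\max(0,\frac14-|g'|)\in B$. Then $\psi_g\circ g^{-1}$ is positive exactly where $|(g^{-1})'|>4$. By (B), the open sets $\{\psi_g\circ g^{-1}>0\}$ and $\{u_p>0\}$ cover $\Lambda$. By compactness they still cover it when $p$ is restricted to a finite set $P$, possibly empty.

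Fix a neighborhood $V$ of $(0,0,\delta)$ which is relatively compact in $U\times U\times\mathbb C$. If $P\neq\emptyset$, take it so small that $\inf_V\operatorname{Re}s>\frac12$. Using the extensions \eqref{ext}, choose numbers $\varepsilon_g>0$ with
\begin{equation}\label{eps}
\sum_{g\in\Gamma}\varepsilon_g\Big(\|\psi_g\circ g^{-1}\|+\sup_V\big\|\psi_g\,|g_t'\circ\phi_t|^s\big\|\Big)<\infty.
\end{equation}

\emph{Normalization.} Let $(g_i,w_i)$ run through the pairs $(g,\varepsilon_g\psi_g)$ for $g\in\Gamma$, and the pairs $(\gamma^n,\chi_p)$ for $p\in P$ and $|n|\ge N$, where $\gamma$ and $N$ depend on $p$. The function
$$W=\sum_{g\in\Gamma}\varepsilon_g\,\psi_g\circ g^{-1}+\sum_{p\in P}u_p$$
belongs to $B$, is strictly positive, and equals $\sum_iw_i\circ g_i^{-1}$ outside $P$. Put $v_i=w_i/(W\circ g_i)$. Then (i) and (ii) hold. By \eqref{cusp} and \eqref{eps}, property (iv) holds with $w_i$ in place of $v_i$. By \eqref{contr}, division by $W\circ g_i$ multiplies the norms by at most $\|1/W\|$, which gives (iv).

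For (iii), take $x\in\Lambda$ and a non-empty open subset $O$ of $\Lambda$. By (B), some loxodromic $g$ has its attracting fixed point in $O$ and its repelling fixed point different from $x$. For large $n$ we have $g^nx\in O$ and $\psi_{g^n}(x)>0$.
\end{proof}

Define the transfer operator
$$L_{t,s}F=\sum_i a_i(t,s)\,F\circ g_i.$$
By \eqref{contr} and (iv), this is a real-analytic family of bounded operators on $B$ for $(t,s)$ near $(0,\delta)$. Apply \eqref{conf} to $g_i$ and $(v_i\circ g_i^{-1})F$, and sum over $i$. Since $m_t$ has no atoms, (ii) gives, for small $t$,
\begin{equation}\label{inv}
\int L_{t,\delta(t)}F\,dm_t=\int F\,dm_t,\qquad F\in B.
\end{equation}
In particular $L=L_{0,\delta}$ preserves the subspace $B_0=\{F\in B:\int F\,dm=0\}$.

\begin{lemma}\label{gap}
The spectral radius $\rho$ of $L$ on $B_0$ is less than $1$.
\end{lemma}

\begin{proof}
The formula for $L$ also defines a positive operator on all bounded functions, continuous for the sup norm. Summing \eqref{contr} gives the pointwise bound $D(LF)\le\frac12L(DF)+C\|F\|_\infty$. By induction $D(L^nF)\le2^{-n}L^n(DF)+C_n\|F\|_\infty$, and so, with a larger $C_n$,
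\begin{equation}\label{LY}
\|L^nF\|\le2^{-n}\|L^n1\|_\infty\|F\|+C_n\|F\|_\infty.
\end{equation}
Suppose that $\rho\ge1$. Since $L^n1=1+\sum_{k<n}L^k(L1-1)$ and $L1-1\in B_0$, we have $\|L^n1\|_\infty=o((2\rho)^n)$. Fix $n$ with $2^{-n}\|L^n1\|_\infty\le\rho^n/2$.

Take $\lambda$ in the spectrum of $L|_{B_0}$ with $|\lambda|=\rho$. As a boundary point of the spectrum, it is an approximate eigenvalue: there are $F_k\in B_0$ with $\|F_k\|=1$ and $\|LF_k-\lambda F_k\|\to0$. Then $\|L^nF_k\|\to\rho^n$, so \eqref{LY} shows that $\liminf\|F_k\|_\infty>0$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a non-zero $F\in B_0$ with $LF=\lambda F$. Now
$$|F|\le|LF|\le L|F|,$$
and the two outer terms have the same $m$-integral by \eqref{inv}. They are continuous and $m$ has full support, so $|LF|=L|F|$ everywhere.

Fix any $x\in\Lambda$. Equality in the triangle inequality means that the numbers $F(g_ix)$ with $v_i(x)>0$ lie on one closed ray from the origin. By (iii), all values of $F$ lie on that ray. This is impossible for a non-zero continuous function with $\int F\,dm=0$.
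\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Put $M_{t,s}F=F-L_{t,s}F+\int F\,dm$. The operator $M_{0,\delta}$ acts as $I-L$ on $B_0$ and as the identity on $B/B_0$, so it is invertible by Lemma \ref{gap}. Hence
$$h_{t,s}=M_{t,s}^{-1}1\qquad\text{and}\qquad\Phi(t,s)=\int h_{t,s}\,dm$$
are real-analytic near $(0,\delta)$. They are real-valued, since $M_{t,s}$ commutes with complex conjugation. By definition,
\begin{equation}\label{eq}
h_{t,s}-L_{t,s}h_{t,s}=1-\Phi(t,s).
\end{equation}
Take $s=\delta(t)$ and integrate against $m_t$. By \eqref{inv},
$$\Phi(t,\delta(t))=1\qquad\text{for all small }t.$$
In particular $h=h_{0,\delta}$ satisfies $\int h\,dm=1$ and $Lh=h$. As $1-h\in B_0$, Lemma \ref{gap} gives $h=\lim L^n1\ge0$.

Finally, differentiate \eqref{eq} with respect to $s$ at $(0,\delta)$ and integrate against $m$. The term $(I-L)\partial_sh_{0,s}$ has integral zero, so (i) yields
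$$\partial_s\Phi(0,\delta)=\sum_i\int a_i(0,\delta)\log|g_i'|\;h\circ g_i\,dm\le-\log4\int Lh\,dm=-\log4<0.$$
By the analytic implicit function theorem, the solutions of $\Phi(t,s)=1$ near $(0,\delta)$ form the graph of a real-analytic function of $t$. Since $\delta(t)\to\delta$ by (A), that function is $\delta(t)=HD(\Lambda(G_{\mu_t}))$ for small $t$.
\end{proof}

\end{document}
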